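\documentclass[reprint,onecolumn,amsmath,amssymb,aps]{revtex4-2}
\usepackage{booktabs}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{Saturation of extreme wave statistics atop a shoal of arbitrary slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Irregular waves become skewed and heavy-tailed after climbing a shoal, and the effect levels off as the slope steepens. A semi-empirical theory has attributed this saturation to nearly total reflection. Here the slope dependence is derived from the equations of motion. In potential flow at any depth, we prove a sharp bound on linear reflection by any monotonic bed, which limits the reflected energy to 7.5\% at the spectral peak of the simulations in question. We also prove that the statistics tend, order by order in amplitude, to those behind a vertical step. For a two-way long-wave model we then show, with an error bound uniform up to vertical slopes, that reflection only filters the incident spectrum. This gives the leading-order skewness and kurtosis for a general spectrum, with third-order waves included and no fitted constant. Saturation sets in at slopes of order $(kh)^3$, whereas reflection requires slopes of order $kh$. For a narrow spectrum we obtain explicit slope laws and a sharp upper bound on the kurtosis, attained by the step.
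\end{abstract}

\maketitle

\section{INTRODUCTION}

A random wave field that enters a new medium needs some distance to adjust, and its statistics can be far from Gaussian while it does so. For water waves, a decrease in depth is enough. Experiments and simulations show maxima of the skewness $\lambda_3$ and the excess kurtosis $\hat\lambda_4$ of the surface elevation just past the top of a shoal \cite{Sergeeva,Trulsen,Bolles,Zheng}. Since beds range from gentle sand slopes to vertical reef faces, one needs to know how these maxima depend on the bottom slope $s\equiv|\nabla h|$.

Dynamical theories of the statistics have concentrated on the vertical step. A step releases free second harmonics \cite{Massel}, which beat with the bound ones \cite{MeiUnluata}. Li \emph{et al.}~\cite{Li} built a narrow-band, second-order statistical model on this mechanism, and Majda \emph{et al.}~\cite{Majda} described the downstream equilibrium by the statistical mechanics of a truncated Korteweg--de Vries (KdV) equation. For finite slopes the second-order problem can be solved numerically \cite{Belibassakis}. However, second-order theory does not determine the kurtosis, because third-order waves contribute to it at the same order \cite{Janssen}.

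Explicit slope laws have come from the energy-based approach of Mendes and coworkers \cite{Mendes,MendesKasparian,Zhang2024}. Zhang, Benoit and Mendes \cite{ZBM} extended it to very steep slopes by means of an empirical reflection coefficient $K_R$, obtaining
\begin{equation}
\hat\lambda_4\approx20\pi^2\Big(\frac{\varepsilon}{\mu}\Big)^2\sqrt{s\,(1-s+K_R)}\,,\qquad
K_R\approx\frac{3}{10}\,\frac{8+\sqrt{20}}{4+\sqrt{20}\,s}\,s^2 ,
\label{eq:ZBM}
\end{equation}
where $\varepsilon$ is the wave steepness and $\mu=kh$. Their simulations, which reach $s=2$, level off beyond $s\approx1/2$, and they identify strong reflection as the cause. Yet eq.~\eqref{eq:ZBM} cannot describe the steep limit. It gives $K_R=1.16$ at $s=2$, and its kurtosis vanishes at $s\approx2.69$ and is imaginary thereafter.

In this work we replace eq.~\eqref{eq:ZBM} by a derived law that holds up to and including the step. Section~\ref{sec:pot} bounds the reflection and establishes saturation in potential flow at arbitrary depth. Section~\ref{sec:stat} gives the skewness and kurtosis of long waves as functions of slope, position and spectrum, and separates the roles of slope and reflection. Section~\ref{sec:conc} concludes. All nonlinear results concern the coefficients of the expansion in wave amplitude, whose convergence is not addressed.

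\section{Effect of steep slopes in potential flow}\label{sec:pot}

\subsection{A sharp bound on the reflection coefficient}

Let the bed rise monotonically from depth $h_0$ to depth $h_f$ over a bounded interval of $x$. It is piecewise smooth and may contain vertical segments. The linear potential at frequency $\omega$ is harmonic, has locally finite energy and no flux through the bed, and satisfies $\phi_z=K\phi$ on $z=0$, where $K=\omega^2/g$. Let $k_j\tanh k_jh_j=K$ for $j=0,f$, and normalize $Z_j\propto\cosh k_j(z+h_j)$ by $\int Z_j^2\dd z=1$. Up to exponentially decaying modes,
\begin{equation}
\phi\sim k_0^{-1/2}\big(e^{ik_0x}+Re^{-ik_0x}\big)Z_0\quad(x\to-\infty),\qquad
\phi\sim k_f^{-1/2}\,Te^{ik_fx}Z_f\quad(x\to+\infty).
\end{equation}
The reflection coefficient is $K_R=|R|$. Since the energy flux $\im\int\bar\phi\phi_x\dd z$ is constant, $|T|^2=1-K_R^2$.

We use the balance of horizontal momentum, familiar from the theory of mean wave forces \cite{LH}, but apply it to a standing wave. For any real solution $\psi$, the field $2\psi_x\nabla\psi-|\nabla\psi|^2\mathbf e_x$ is divergence-free. Its outward component is $K(\psi^2)_x$ on the surface and $-|\nabla\psi|^2N_x$ on the bed, where $\mathbf N$ is the normal pointing out of the fluid. A rising bed has $N_x\ge0$, so
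\begin{equation}
\mathcal M(+\infty)-\mathcal M(-\infty)=\int_{\rm bed}|\nabla\psi|^2N_x\,\dd l\ge0,\qquad
\mathcal M(x)\equiv\int_{-h}^0(\psi_x^2-\psi_z^2)\,\dd z+K\psi(x,0)^2 .
\label{eq:mom}
\end{equation}
Corners contribute nothing. Their interior angles are at most $3\pi/2$, so $|\nabla\psi|=O(\rho^{-1/3})$ at distance $\rho$ and the flux through a small arc is $O(\rho^{1/3})$.

Far from the shoal $\psi\sim C_j\cos(k_jx+\theta_j)Z_j$. Because $\int Z_j'^2\dd z=KZ_j(0)^2-k_j^2$, we have $\mathcal M\to k_j^2C_j^2$. Now take $\psi=\re(e^{i\theta}\phi)$, with $\theta$ chosen so that $e^{i\theta}$ and $\bar Re^{-i\theta}$ have the same phase. Then $C_0^2=(1+K_R)^2/k_0$ and $C_f^2=(1-K_R^2)/k_f$, and eq.~\eqref{eq:mom} becomes $k_f(1-K_R^2)\ge k_0(1+K_R)^2$. Hence, \emph{for every monotonic bed and every frequency,}
\begin{equation}
K_R\le\frac{k_f-k_0}{k_f+k_0}\le\frac{\sqrt{h_0}-\sqrt{h_f}}{\sqrt{h_0}+\sqrt{h_f}} .
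\label{eq:bound}
\end{equation}
The second inequality holds because $k^2h/K=\mu\coth\mu$ increases with $h$. Both become equalities for a step in the long-wave limit \cite{Lamb,Bartholomeusz}. Bounds of this type are known for one-dimensional wave equations \cite{Lekner}, and similar expressions have been used as approximations for a step \cite{Giniyatullin}. Equation~\eqref{eq:bound} holds for the full two-dimensional problem, with all evanescent modes included.

The simulations of Ref.~\cite{ZBM} have $h_0=0.91$~m, $h_f=0.11$~m and a peak period of $1.1$~s, so $k_0=3.34$~m$^{-1}$ and $k_f=5.86$~m$^{-1}$. At the peak frequency, $K_R\le0.274$ and $K_R^2\le0.075$ for every slope. At no frequency can $K_R$ exceed $0.49$. Reflection near unity is thus excluded in linear theory, as are the values $0.44$ and $1.16$ that eq.~\eqref{eq:ZBM} assigns to $s=1$ and $s=2$.

\subsection{The limit of a vertical step}\label{sec:step}

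From now on the shoal is plane, with $h=h_f-sx$ between its toe and its top at $x=0$. Let the fluid start from rest under a random surface pressure $\epsilon\sum_j\xi_jp_j(x,t)$. The sum is finite, the $\xi_j$ are independent Gaussian variables, and the $p_j$ are smooth and compactly supported in $x$. Expand the elevation as $\eta=\sum_m\epsilon^m\eta_m$ in the nonlinear potential-flow equations.

A horizontal shear of the fluid below $z=-h_f$ turns the slope into a step and leaves the surface untouched. In appendix~\ref{app:shear} we deduce that each $\eta_m(x,t)$ is a polynomial in the $\xi_j$ whose coefficients are holomorphic in $\tau=1/s$ for $|\im\tau|<1$. Therefore, \emph{at fixed $x$ and $t$, each coefficient in the amplitude expansion of each cumulant is a power series in $1/s$ that converges for all $s>1$.} In particular, wherever the linear variance for the step is nonzero, we have at each order in $\epsilon$
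\begin{equation}
\lambda_3=\lambda_3^{\rm step}+O(1/s),\qquad\hat\lambda_4=\hat\lambda_4^{\rm step}+O(1/s).
\label{eq:exactsat}
\end{equation}
Saturation thus occurs for any pair of depths, however weak the reflection. This argument gives neither the saturated value nor the slope at which it is approached. We obtain both next for long waves.

\section{Effect of slope and reflection on wave statistics atop the shoal}\label{sec:stat}

\subsection{A two-way model and its reduction}

Let $Q$ be the volume flux and $P$ the Bernoulli head. We use the Boussinesq equations in the form
\begin{equation}
\eta_t+Q_x=0,\qquad u_t+gP_x=0,\qquad
\eta=P-\frac{h}{3g}P_{tt}-\frac{Q^2}{2gh^2},\qquad u=\frac Qh-\frac{PQ}{h^2}.
\label{eq:model}
\end{equation}
To the usual order, this is the system of Peregrine \cite{Peregrine} without the terms in $h_x^2$ and $hh_{xx}$, which describe the local inertia of the flow along the bed. It carries waves in both directions and conserves the mean energy flux $\overline{PQ}$. At a step it reduces to continuity of $P$ and $Q$, which is the long-wave limit of linear potential flow \cite{Bartholomeusz,Paulsen}.

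Let $\omega_p$ be the peak frequency, and $\sigma=H_{s,f}/4$ the standard deviation of the linear transmitted waves. We define
\begin{equation}
\nu=\omega_p\sqrt{h_f/g}\simeq k_fh_f,\qquad U=\frac{3\sigma}{4\nu^2h_f},\qquad\Lambda=\frac{2\nu^3}{3s},\qquad r=\frac{h_0}{h_f}.
\end{equation}
Here $U$ is an Ursell number. Time is scaled by $1/\omega_p$. With $y=h/h_f$, distance is measured by $X=(\nu^3/h_f)\int_0^xy^{1/2}\dd x$, the phase lag between free and bound second harmonics. The slope occupies $X_0<X<0$, where $X_0=-\Lambda(r^{3/2}-1)$, and on it $y=(1-X/\Lambda)^{2/3}$. In terms of the forward and backward waves $A,B=y^{1/4}(P\pm Q/\sqrt{gh})/(2\sigma)$, eq.~\eqref{eq:model} is exactly
\begin{equation}
\begin{aligned}
A_X&=\gamma B-\frac{A_t}{\nu^2y}+\tfrac16(A+B)_{ttt}+Un\big(A^2-\tfrac23AB-\tfrac13B^2\big)_t\,,\\
B_X&=\gamma A+\frac{B_t}{\nu^2y}-\tfrac16(A+B)_{ttt}+Un\big(\tfrac13A^2+\tfrac23AB-B^2\big)_t\,,
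\end{aligned}
\label{eq:AB}
\end{equation}
with $\gamma=\frac14(\ln y)_X$ and $n=y^{-9/4}$.

The incident wave $A(X_0,t)$ is a stationary Gaussian process, with spectrum $S_0$ supported in a band $0<\omega_-\le|\omega|\le\omega_+$. Reflected waves leave freely at the toe, and the plateau ends at an absorbing boundary, $B(X_1,t)=0$. Let $T(\omega)$ and $K_R(\omega)$ now denote the linear transmission and reflection coefficients of eq.~\eqref{eq:AB}. The transmitted spectrum
\begin{equation}
S(\omega)=\big[1-K_R(\omega)^2\big]S_0(\omega)
\label{eq:filter}
\end{equation}
has unit integral over the real line, by the choice of $\sigma$.

We compare this problem with the variable-depth KdV equation \cite{Johnson}, which has no reflected wave:
\begin{equation}
A_X=\tfrac16A_{ttt}+Un(X)(A^2)_t\,,\qquad A(X_0,\cdot)\ \text{Gaussian with spectrum }S .
\label{eq:kdv}
\end{equation}
Appendix~\ref{app:red} proves the following. \emph{Fix $r$, $\omega_\pm$, $X_1$ and any $\Lambda_{\max}$. On the plateau, the coefficient of each power of $U$ in each cumulant of $\eta/\sigma$ differs by at most $C\nu^2$ from its counterpart for eq.~\eqref{eq:kdv}. The constant depends on the cumulant and the power, but not on $\nu\le1$ or $0\le\Lambda\le\Lambda_{\max}$. Moreover, $K_R\le Cs/\nu$.}

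Equation~\eqref{eq:kdv} is classical on gentle slopes, and linear transmission followed by nonlinear propagation is a customary approximation at a step \cite{Majda,Ducrozet}. The statement above joins the two, with one error bound for all slopes in between. It shows that reflection acts on the statistics only through eq.~\eqref{eq:filter}.

\subsection{Skewness and kurtosis for a general spectrum}

Let $\int\dd\zeta(\omega)$ be the linear solution of eq.~\eqref{eq:kdv}, with $\dd\zeta\propto e^{i(\omega t-\omega^3X/6)}$. We write $A=\sum_mU^{m-1}A_m$, where $A_m=\int V_m\,\dd\zeta(\omega_1)\cdots\dd\zeta(\omega_m)$, the kernels are symmetric and $V_1=1$. Substitution gives
\begin{align}
V_2(X)&=i(\omega_1+\omega_2)\int_{X_0}^Xe^{-i\Delta_2(X-Y)}n(Y)\,\dd Y,\label{eq:V2}\\
V_3(X)&=\frac{2i}{3}(\omega_1+\omega_2+\omega_3)\int_{X_0}^Xe^{-i\Delta_3(X-Y)}n(Y)\sum_{j<l}V_2(\omega_j,\omega_l;Y)\,\dd Y,\label{eq:V3}
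\end{align}
with $\Delta_2=\frac12\omega_1\omega_2(\omega_1+\omega_2)$ and $\Delta_3=\frac12(\omega_1+\omega_2)(\omega_2+\omega_3)(\omega_1+\omega_3)$.

Equation~\eqref{eq:kdv} keeps the mean at zero and the variance at one. At leading order, the third cumulant is $3U\,\mathrm{cum}(A_1,A_1,A_2)$ and the fourth is $U^2[6\,\mathrm{cum}(A_1,A_1,A_2,A_2)+4\,\mathrm{cum}(A_1,A_1,A_1,A_3)]$. These joint cumulants have 2, 8 and 6 connected Gaussian pairings, respectively. Let $\langle\cdot\rangle$ denote integration of every frequency against $S$. Then
\begin{equation}
\lambda_3=6U\langle V_2\rangle,\qquad
\hat\lambda_4=U^2\Big[48\big\langle V_2(\omega_1,\omega_2)V_2(-\omega_2,\omega_3)\big\rangle+24\langle V_3\rangle\Big].
\label{eq:main}
\end{equation}
This is our replacement for eq.~\eqref{eq:ZBM}. For the two-way model the omitted terms are $O(U\nu^2,U^3)$ and $O(U^2\nu^2,U^4)$, respectively. Below, $\lambda_3$ and $\hat\lambda_4$ stand for these leading terms, and slopes are compared at fixed $U$ and $S$.

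Extended by zero for $X<X_0$, the function $n$ increases from 0 to 1. It is therefore the distribution function of $-D$ for an auxiliary random distance $D\ge0$, whose expectation we denote by $\E$. For $X\ge0$, eq.~\eqref{eq:V2} becomes $V_2=2\,\E[1-e^{-i\Delta_2(X+D)}]/(\omega_1\omega_2)$. Combining sum and difference frequencies, we find
\begin{equation}
\lambda_3(X)=12U\,\E\,\Sigma(X+D),\qquad
\Sigma(X)=\left\langle\frac{\sin(\omega_1^2\omega_2X/2)\,\sin(\omega_1\omega_2^2X/2)}{\omega_1\omega_2}\right\rangle .
\label{eq:skew}
\end{equation}
The skewness behind a slope is thus a moving average of that behind a step, and its peak cannot be higher.

To locate the saturation, compare the slope with a step placed at $X=-\E D$. The two functions $n$ have the same integral over $[X_0,0]$, an interval of length $O(\Lambda)$. By eq.~\eqref{eq:V2}, their values of $V_2(0)$ differ by $O(\Lambda^2)$. For $m\ge3$, both have $V_m(0)=O(\Lambda^{m-1})$. On the plateau they obey the same equations, so at fixed $r$
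\begin{equation}
\hat\lambda_4(X)=\hat\lambda_4^{\rm step}(X+\E D)+O(U^2\Lambda^2).
\label{eq:sat}
\end{equation}
The same argument applies to every cumulant at every order in $U$. Since $K_R\le Cs/\nu$, \emph{in the range $\nu^3\ll s\ll\nu$ the statistics are already saturated while reflection is still negligible.}

The offshore depth has little influence on $D$. Indeed $D=\min(D_\infty,|X_0|)$, where
\begin{equation}
\Pr(D_\infty>d)=(1+d/\Lambda)^{-3/2},
\label{eq:pareto}
\end{equation}
and $D\ne D_\infty$ only with probability $r^{-9/4}$. We call the case $D=D_\infty$ a tall shoal. The Pareto law \eqref{eq:pareto} is a generalized gamma convolution and hence self-decomposable \cite{Thorin,Bondesson}. This means that, for $\Lambda_2>\Lambda_1$, $D_\infty(\Lambda_2)$ is distributed as $D_\infty(\Lambda_1)+W$ with an independent $W\ge0$. Equation~\eqref{eq:skew} then gives $\lambda_3(X;\Lambda_2)=\E\lambda_3(X+W;\Lambda_1)$. The peak skewness atop a tall shoal is therefore a nondecreasing function of the slope, for every spectrum.

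\subsection{Explicit laws for a narrow spectrum}

Let $S$ concentrate at $\omega=\pm1$, at fixed $\Lambda$ and $X$. Then $V_2(1,-1)=0$, because the bound and free long waves have not yet separated. Setting $V_2(1,1)=2\beta_2$ and $V_3(1,1,1)=4\beta_3$, eqs.~\eqref{eq:V2} and \eqref{eq:V3} give
\begin{equation}
\beta_2'=-i\beta_2+in,\qquad\beta_3'=-4i\beta_3+3in\beta_2,\qquad V_3'(1,1,-1)=\tfrac{4i}{3}n\beta_2 ,
\label{eq:beta}
\end{equation}
with zero values at $X_0$. Since $(|\beta_2|^2)'=2n\im\beta_2$, we have $\re V_3(1,1,-1)=-\frac23|\beta_2|^2$. The three averages in eq.~\eqref{eq:main} are then $\re\beta_2$, $|\beta_2|^2$ and $\re\beta_3-\frac12|\beta_2|^2$. Thus $\lambda_3=6U\re\beta_2$ and $\hat\lambda_4=U^2(36|\beta_2|^2+24\re\beta_3)$.

Let $D_+\ge D_-$ be the larger and smaller of two independent copies of $D$. On the plateau (appendix~\ref{app:aux}),
\begin{equation}
\begin{aligned}
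\beta_2&=1-F_2e^{-iX},&F_2&=\E e^{-iD},\\
\beta_3&=\tfrac34-F_2e^{-iX}+F_3e^{-4iX},\qquad&F_3&=\E\big[\tfrac12e^{-i(D_++3D_-)}-\tfrac14e^{-4iD_-}\big].
\end{aligned}
\label{eq:F}
\end{equation}
The constants $F_2$ and $F_3$ measure the free second and third harmonics released by the shoal. We arrive at
\begin{align}
\lambda_3&=6U\big[1-\re(F_2e^{-iX})\big],\label{eq:nb3}\\
\hat\lambda_4&=U^2\big[54+36|F_2|^2-96\re(F_2e^{-iX})+24\re(F_3e^{-4iX})\big].\label{eq:nb4}
\end{align}
Two checks are available. For $F_2=F_3=0$ we recover the shallow-water limit of the flat-bottom values of Janssen \cite{Janssen}, without the set-down. For a step, $\hat\lambda_4=U^2(90-96\cos X+6\cos4X)$ has no term in $X^2$, as required because nondispersive steepening preserves the distribution of elevation. Omitting $V_3$ would give a spurious term $48U^2X^2$.

With $p=X+D_+$ and $q=X+D_-$, eq.~\eqref{eq:nb4} can be rearranged as
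\begin{equation}
192-\frac{\hat\lambda_4}{U^2}=\E\Big\{48(2+\cos p+\cos q)+36[1-\cos(p-q)]+12[1-\cos(p+3q)]-6(1-\cos4q)\Big\}.
\end{equation}
Now $4q=(p+3q)-(p-q)$, and $1-\cos(a-b)\le2(1-\cos a)+2(1-\cos b)$ for all real $a,b$. The right-hand side is therefore nonnegative. Using also $|F_2|\le1$, we obtain
\begin{equation}
\lambda_3\le12U=\frac94\,\frac{gH_{s,f}}{\omega_p^2h_f^2},\qquad
\hat\lambda_4\le192U^2=\frac{27}{4}\left(\frac{gH_{s,f}}{\omega_p^2h_f^2}\right)^2 .
\label{eq:ceiling}
\end{equation}
\emph{Both bounds are attained by the vertical step, at $X=\pi$.} Only the monotonicity of $n$ was used, so within eq.~\eqref{eq:kdv} they hold for a rising bed of any shape.

For a tall plane shoal, appendix~\ref{app:aux} gives
\begin{equation}
F_2=1-2i\Lambda+2\sqrt\pi\,(i\Lambda)^{3/2}e^{i\Lambda}\erfc\sqrt{i\Lambda},\qquad|F_3|\le\frac{3}{4\sqrt{9+16\Lambda^2}},
\label{eq:closed}
\end{equation}
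and shows that $|F_2|$ increases strictly from 0 to 1 with the slope. A finite depth ratio changes $F_2$ and $F_3$ by at most $2r^{-9/4}$ and $3r^{-9/4}$. The peaks atop the tall shoal are
\begin{equation}
\max\lambda_3=6U(1+|F_2|),\qquad
\max\hat\lambda_4=U^2\big(54+96|F_2|+36|F_2|^2+\vartheta\big),\qquad|\vartheta|\le\frac{18}{\sqrt{9+16\Lambda^2}} .
\label{eq:peak}
\end{equation}
On mild slopes $|F_2|\sim9s/(4\nu^3)$, so both peaks rise linearly in $s$ above their flat-bottom values. On steep slopes,
\begin{equation}
\max\hat\lambda_4=192U^2\Big[1-\sqrt{2\pi}\,\Lambda^{3/2}+O(\Lambda^2)\Big].
\label{eq:steep}
\end{equation}
The exponent differs from that in eq.~\eqref{eq:sat} because $D_\infty$ has infinite variance.

\subsection{Implications for the observed saturation}

The simulations of Ref.~\cite{ZBM} have $\nu=0.605$, $\Lambda=0.1475/s$ and $r^{-9/4}=0.009$. Their offshore water is deep and $\nu$ is not very small, so the long-wave theory applies to them only approximately. The comparisons below are indicative and are not a validation.

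\begin{table}[h]
\centering
\begin{tabular}{lcccccc}
\toprule
$s$&$1/8$&$1/4$&$1/2$&$1$&$2$&$\infty$\\
\midrule
$\Lambda$&1.18&0.590&0.295&0.148&0.074&0\\
$|F_2|$&0.62&0.77&0.88&0.94&0.97&1\\
$\max\lambda_3/U$&9.7&10.6&11.3&11.6&11.8&12\\
$\max\hat\lambda_4/U^2$&\ $127\pm3$\ &\ $149\pm5$\ &\ $166\pm6$\ &\ $176\pm6$\ &\ $182\pm6$\ &\ 192\\
\bottomrule
\end{tabular}
\caption{Rounded values of eqs.~\eqref{eq:closed} and \eqref{eq:peak} for $\nu=0.605$. The ranges show the bound on $\vartheta$.}
\label{tab}
\end{table}

Table~\ref{tab} places the saturation where it was observed. At $s=1/2$ the skewness has reached 94\% of its limit and the kurtosis about 86\%. From there to $s=2$ the kurtosis gains roughly 10\%, whereas a law in $\sqrt s$ would double it. None of these numbers involves reflection. If the incident height is held fixed instead of $H_{s,f}$, reflection multiplies $U^2$ by $1-K_R^2$, which by eq.~\eqref{eq:bound} lies between $0.925$ and $1$.

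Reference~\cite{ZBM} also found that the position of the peak hardly depends on the slope. Equation~\eqref{eq:nb3} puts the first skewness peak at $X=\pi+\arg F_2$, which stays between $\pi/2$ and $\pi$ over all slopes. The ratio $\max\hat\lambda_4/(\max\lambda_3)^2$, taken there to be $16/9$, tends to $3/2$ on mild slopes and equals $4/3$ at the step.

Magnitudes depend appreciably on bandwidth. With $H_{s,f}=0.0195$~m we have $U=0.091$, and the narrow-band peak skewness is $1.09$. As a rough evaluation of eq.~\eqref{eq:skew}, replace their JONSWAP spectrum by five lines of equal energy at $\omega=0.89$, $0.99$, $1.06$, $1.20$ and $1.66$. This gives $\Sigma(2.2)\approx0.52$, so $\lambda_3\approx0.56$ behind a step. The simulated peak at $s=2$ is $0.64$. A comparison of kurtosis magnitudes requires the triple integrals in eq.~\eqref{eq:main} for that spectrum, which we have not evaluated.

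\section{Conclusion}\label{sec:conc}

We have derived the slope dependence of skewness and kurtosis atop a shoal, from mild slopes to the vertical step, without empirical input. Two results hold in potential flow at any depth: the reflection bound \eqref{eq:bound} and the convergence \eqref{eq:exactsat} to the statistics of a step. For long waves, eq.~\eqref{eq:main} gives the complete leading-order statistics, and eqs.~\eqref{eq:ceiling}--\eqref{eq:steep} give their sharp bounds and slope laws for a narrow spectrum.

These results change the explanation of the saturation. The statistics stop growing once the upper part of the slope is short compared with the beat length of free and bound harmonics, because the shoal then releases as much as a step does. Reflection is not needed for this, and it acts only by removing part of the incident spectrum. The explicit formulas assume long-crested, inviscid long waves at small Ursell number. Corresponding formulas for intermediate depth and strong nonlinearity remain to be found.

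\appendix

\section{Analytic dependence on the inverse slope}\label{app:shear}

Let $\varphi$ be the potential on $z=0$, and $\mathcal G_\tau\varphi$ its vertical derivative there. For $z<-h_f$, replace $x$ by $x-\tau(z+h_f)$. This map has unit Jacobian and takes the fluid domain onto that of the step. With $\chi$ the indicator of $z<-h_f$, the weak form of Laplace's equation and the bed condition becomes
\begin{equation}
\iint\big[\phi_x\bar v_x+(\phi_z-\tau\chi\phi_x)(\bar v_z-\tau\chi\bar v_x)\big]\,\dd x\,\dd z=0
\end{equation}
for all $v\in H^1$ vanishing on $z=0$. For complex $\tau$ and $v=\phi$, the integrand has real part
\[
\big[1-\chi(\im\tau)^2\big]|\phi_x|^2+\big|\phi_z-\chi(\re\tau)\phi_x\big|^2 .
\]
By Poincar\'e's inequality on vertical lines, the form is coercive for $|\im\tau|<1$. It is also polynomial in $\tau$. By the Lax--Milgram theorem, the solution map $\varphi\mapsto\phi$ from $H^{1/2}$ to $H^1$ is holomorphic in this strip, and so is the trace $w_\tau\in L^2$ of $\phi$ on $z=-h_f$.

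Fourier transformation in the layer $-h_f<z<0$ gives
\begin{equation}
\widehat{\mathcal G_\tau\varphi}=k\coth(kh_f)\,\hat\varphi-\frac{k}{\sinh kh_f}\,\hat w_\tau .
\end{equation}
Only the second term depends on $\tau$, and it maps $H^{1/2}$ into every Sobolev space $H^j$. With the first term alone, the system $\eta_t=\mathcal G_\tau\varphi$, $\varphi_t=-g\eta$ generates a bounded group on $H^j\times H^{j+1/2}$ for each $j\ge0$. The second term is a bounded perturbation. Its Duhamel series converges locally uniformly in $\tau$ and $t$, so the propagator is holomorphic in $\tau$.

At order $\epsilon^m$, Taylor expansion of the surface conditions about $z=0$ gives the same linear system with a forcing. Since $\partial_z^{2l}\phi=(-\partial_x^2)^l\varphi$ and $\partial_z^{2l+1}\phi=(-\partial_x^2)^l\mathcal G_\tau\varphi$ on $z=0$, the forcing for $m\ge2$ is a sum of products of derivatives of the lower-order $\eta$, $\varphi$ and $\mathcal G_\tau\varphi$. The spaces $H^j$ are algebras for $j\ge1$. By induction, every order is smooth in $t$ and holomorphic in $\tau$ with values in all $H^j$, and is a polynomial in the Gaussian variables. This proves the statement of section~\ref{sec:step}.

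\section{Uniform reduction of the two-way model}\label{app:red}

We take $\Lambda>0$. The step follows as $\Lambda\to0$ at fixed $\nu$, because the Fourier components of eq.~\eqref{eq:model} obey ordinary differential equations in $x$ with bounded coefficients. Constants are independent of $\nu$ and $\Lambda$.

For incident frequencies $\omega_1,\dots,\omega_m$ with sum $\Omega$, write the order-$m$ kernels of $A$ and $B$ as $a_me^{i(\Omega t-\Theta)}$ and $b_me^{i(\Omega t+\Theta)}$, where
\[
\Theta(X)=\int_{X_0}^X\Big(\frac{\Omega}{\nu^2y}+\frac{\Omega^3}{6}\Big)\dd Y .
\]
At each order, eq.~\eqref{eq:AB} takes the form
\begin{equation}
a'=\kappa b+f_+,\qquad b'=\bar\kappa a+f_-,\qquad\kappa=(\gamma-i\Omega^3/6)e^{2i\Theta}.
\label{eq:ode}
\end{equation}
Here $\gamma=-1/[6(\Lambda-X)]$ on the slope and $\gamma=0$ on the plateau. Thus $\int|\gamma|=\frac14\ln r$ and $\int|\kappa|\le C$.

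\emph{Two estimates.} Let $\|f\|_*=\sup_X|\int_{X_0}^Xf|$. Equation~\eqref{eq:ode} with $a(X_0)=b(X_1)=0$ has a unique solution, and
\begin{equation}
\sup(|a|+|b|)\le C\big(\|f_+\|_*+\|f_-\|_*\big).
\label{eq:stab}
\end{equation}
Indeed, the solution starting from $(0,0)$ obeys this bound by Gr\"onwall's inequality. The homogeneous solution starting from $(0,1)$ is bounded, and satisfies $|b|^2=1+|a|^2\ge1$. Subtracting a multiple of it enforces $b(X_1)=0$ and preserves the bound.

Next, $1/\Theta'$ is monotonic and at most $r\nu^2/|\Omega|$ in modulus. Integration by parts gives, on any interval,
\begin{equation}
\Big|\int we^{\pm2i\Theta}\dd X\Big|\le\frac{C\nu^2}{|\Omega|}\|w\|_{BV},
\label{eq:osc}
\end{equation}
where $\|w\|_{BV}$ is the supremum of $|w|$ plus the total variation of $w$.

\emph{First order.} Here $f_\pm=0$, $a_1(X_0)=1$ and $b_1(X_1)=0$. We set $T=a_1(X_1)$ and $K_R=|b_1(X_0)|$. Constancy of $|a_1|^2-|b_1|^2$ gives $|T|^2=1-K_R^2$. Gr\"onwall's inequality from $X_1$ gives $|T|\ge1/C$, so $\int S_0\le C$.

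The pair $(a_1-1,b_1)$ solves eq.~\eqref{eq:ode} with $f_+=0$ and $f_-=\bar\kappa$. Since $\|\gamma\|_{BV}\le C/\Lambda$ and $\Lambda\le\Lambda_{\max}$, eqs.~\eqref{eq:stab} and \eqref{eq:osc} give
\[
|a_1-1|+|b_1|\le C\min(1,\nu^2/\Lambda).
\]
In particular $K_R\le Cs/\nu$, and $|a_1-T|$ obeys a bound of the same form. On the plateau, $a_1$ and $b_1$ have bounded variation. Integrating from $X_1$ and using eq.~\eqref{eq:osc} gives $|a_1-T|+|b_1|\le C\nu^2$ there. The slope has length $O(\Lambda)$, so
\begin{equation}
\int_{X_0}^{X_1}\big(|a_1-T|+|b_1|\big)\dd X\le C\nu^2 .
\label{eq:L1}
\end{equation}
This is the reason for the uniformity: a slope steep enough to reflect is too short for the reflected wave to interact appreciably on it.

\emph{Higher orders.} In the product $A^2$ the phases proportional to $\nu^{-2}$ cancel. For $m\ge2$, therefore,
\[
f_+=i\Omega n\,\Pi_m[a]+\cdots,\qquad f_-=\tfrac i3\Omega n\,e^{-2i\Theta}\,\Pi_m[a]+\cdots,\qquad
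\Pi_m[a]=\sum_{j=1}^{m-1}a_ja_{m-j}\,e^{i\Omega\Omega'\Omega''(X-X_0)/2},
\]
where $\Omega'$ and $\Omega''$ are the total frequencies of the two factors. The dots stand for products of lower-order kernels that contain at least one $b_j$ and have bounded coefficients.

Define $\tilde a_1=T$ and $\tilde a_m=i\Omega\int_{X_0}^Xn\,\Pi_m[\tilde a]\,\dd Y$. Up to a time shift, these are the kernels of eq.~\eqref{eq:kdv}, with the incident wave filtered by $T$. The filtered wave is Gaussian with spectrum $S$. The $\tilde a_m$ are uniformly bounded and Lipschitz, with $|\tilde a_m'|\le C|\Omega|$.

Suppose that for $j<m$ the kernels are bounded, and that $a_j-\tilde a_j$ and $b_j$ are $O(\nu^2)$ in $L^1$. This holds for $j=1$ by eq.~\eqref{eq:L1}. Then $(a_m-\tilde a_m,b_m)$ solves eq.~\eqref{eq:ode} with zero boundary values. Up to terms that are $O(\nu^2)$ in $L^1$, its forcing is
\[
f_+=0,\qquad f_-=\Big[(\gamma+i\Omega^3/6)\,\tilde a_m+\tfrac i3\Omega n\,\Pi_m[\tilde a]\Big]e^{-2i\Theta}.
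\]
Since $\tilde a_m(X_0)=0$, its $BV$ norm on the slope is at most $C|\Omega|\Lambda$, which compensates for $\|\gamma\|_{BV}\le C/\Lambda$. The bracket thus has $BV$ norm at most $C|\Omega|$. Equations~\eqref{eq:osc} and \eqref{eq:stab} give $|a_m-\tilde a_m|+|b_m|\le C\nu^2$ everywhere, uniformly as $\Omega\to0$. For $\Omega=0$ all these kernels vanish. This closes the induction.

\emph{Cumulants.} On the plateau, eq.~\eqref{eq:model} gives
\[
\eta/\sigma=A+B-\tfrac13\nu^2(A+B)_{tt}-\tfrac23\nu^2U(A-B)^2 .
\]
The kernels of $\eta/\sigma$ therefore differ from those of eq.~\eqref{eq:kdv} by $O(\nu^2)$. Each coefficient of a cumulant is a finite sum of integrals of products of kernels against $S_0$, and inherits the same bound.

\section{Auxiliary integrals}\label{app:aux}

We have $n(Y)=\E\,\mathbf 1_{Y>-D}$, so eq.~\eqref{eq:beta} gives $\beta_2(Y)=\E[\mathbf 1_{Y>-D}(1-e^{-i(Y+D)})]$. Write $n\beta_2$ with two independent copies of $D$ and symmetrize. For $X\ge0$, with $p=X+D_+$ and $q=X+D_-$,
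\begin{equation}
\beta_3=\frac{3i}2\,\E\int_0^qe^{-4iv}\big[2-e^{-i(p-v)}-e^{-i(q-v)}\big]\dd v
=\E\Big[\frac34-\frac{e^{-ip}+e^{-iq}}2+\frac{e^{-i(p+3q)}}2-\frac{e^{-4iq}}4\Big],
\end{equation}
which is eq.~\eqref{eq:F}.

For the tall shoal, put $\alpha=i\Lambda$. Two integrations by parts give
\[
F_2=\tfrac32\int_0^\infty(1+v)^{-5/2}e^{-\alpha v}\dd v=1-2\alpha+2\alpha^2\int_0^\infty(1+v)^{-1/2}e^{-\alpha v}\dd v .
\]
The last integral equals $\sqrt{\pi/\alpha}\,e^\alpha\erfc\sqrt\alpha$, with principal roots. This is the first part of eq.~\eqref{eq:closed}.

Let $G$ and $G'$ be independent gamma variables of shape $3/2$ and unit scale. Because $(1+d/\Lambda)^{-3/2}=\E e^{-Gd/\Lambda}$, the distance $D$ is exponential with random rate $G/\Lambda$. Using partial fractions for the modulus, we find
\begin{equation}
F_2=\E\frac{G}{G+i\Lambda},\qquad|F_2|^2=\E\left[\frac{2GG'}{G+G'}\,\frac{G}{G^2+\Lambda^2}\right].
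\end{equation}
Hence $-\pi/2<\arg F_2\le0$, the modulus decreases strictly with $\Lambda$, and $|F_2|\sim3/(2\Lambda)$ as $\Lambda\to\infty$.

Given $G$ and $G'$, the minimum $D_-$ is exponential with rate $(G+G')/\Lambda$. The gap $D_+-D_-$ is independent of it, and is exponential with rate $G/\Lambda$ with probability $G'/(G+G')$, and with rate $G'/\Lambda$ otherwise. By symmetry,
\begin{equation}
F_3=\tfrac14\,\E\Big[e^{-4iD_-}\big(2e^{-i(D_+-D_-)}-1\big)\Big]
=\tfrac12\,\E\left[\frac{G'}{G+G'+4i\Lambda}\,\frac{G-i\Lambda}{G+i\Lambda}\right].
\end{equation}
Therefore $|F_3|\le\frac14\E[w/\sqrt{w^2+16\Lambda^2}]$ with $w=G+G'$. This function of $w$ is concave and $\E w=3$, so Jensen's inequality gives the second part of eq.~\eqref{eq:closed}.

Finally, let $\Lambda\to0$. We have $\E D_-^2=\Lambda^2$ and $\E D_+D_-=4\Lambda^2$, so
\[
\E e^{-i(D_++3D_-)}=F_2^2-2i\,\E D_-+O(\Lambda^2),\qquad\E e^{-4iD_-}=1-4i\,\E D_-+O(\Lambda^2).
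\]
Since $F_2-1=O(\Lambda)$, it follows that $F_3=\frac12F_2^2-\frac14+O(\Lambda^2)=\frac14F_2^4+O(\Lambda^2)$. To this accuracy the two oscillating terms in eq.~\eqref{eq:nb4} peak together, and $\max\hat\lambda_4/U^2=54+96|F_2|+36|F_2|^2+6|F_2|^4+O(\Lambda^2)$. Equation~\eqref{eq:closed} gives $|F_2|=1-\sqrt{2\pi}\,\Lambda^{3/2}+O(\Lambda^2)$, which yields eq.~\eqref{eq:steep}.

\begin{thebibliography}{99}
\bibitem{Sergeeva} A. Sergeeva, E. Pelinovsky and T. Talipova, Nat. Hazards Earth Syst. Sci. \textbf{11}, 323 (2011).
\bibitem{Trulsen} K. Trulsen, H. Zeng and O. Gramstad, Phys. Fluids \textbf{24}, 097101 (2012).
\bibitem{Bolles} C. T. Bolles, K. Speer and M. N. J. Moore, Phys. Rev. Fluids \textbf{4}, 011801 (2019).
\bibitem{Zheng} Y. Zheng \emph{et al.}, Phys. Rev. Fluids \textbf{5}, 064801 (2020).
\bibitem{Massel} S. R. Massel, Coastal Eng. \textbf{7}, 357 (1983).
\bibitem{MeiUnluata} C. C. Mei and \"U. \"Unl\"uata, in \emph{Waves on Beaches and Resulting Sediment Transport}, edited by R. E. Meyer (Academic, 1972).
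\bibitem{Li} Y. Li, S. Draycott, Y. Zheng, Z. Lin, T. A. A. Adcock and T. S. van den Bremer, J. Fluid Mech. \textbf{919}, R5 (2021).
\bibitem{Majda} A. J. Majda, M. N. J. Moore and D. Qi, Proc. Natl. Acad. Sci. USA \textbf{116}, 3982 (2019).
\bibitem{Belibassakis} K. A. Belibassakis and G. A. Athanassoulis, J. Fluid Mech. \textbf{464}, 35 (2002).
\bibitem{Janssen} P. A. E. M. Janssen, J. Fluid Mech. \textbf{637}, 1 (2009).
\bibitem{Mendes} S. Mendes, A. Scotti, M. Brunetti and J. Kasparian, J. Fluid Mech. \textbf{939}, A25 (2022).
\bibitem{MendesKasparian} S. Mendes and J. Kasparian, Phys. Rev. E \textbf{106}, 065101 (2022).
\bibitem{Zhang2024} J. Zhang, S. Mendes, M. Benoit and J. Kasparian, J. Fluid Mech. \textbf{997}, A69 (2024).
\bibitem{ZBM} J. Zhang, M. Benoit and S. Mendes, \emph{Evolution of extreme nonlinear wave fields over strongly reflective plane beaches}, arXiv:2508.18278 (2025).
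\bibitem{LH} M. S. Longuet-Higgins, Proc. R. Soc. Lond. A \textbf{352}, 463 (1977).
\bibitem{Lamb} H. Lamb, \emph{Hydrodynamics}, 6th ed. (Cambridge University Press, 1932).
\bibitem{Bartholomeusz} E. F. Bartholomeusz, Proc. Camb. Phil. Soc. \textbf{54}, 106 (1958).
\bibitem{Lekner} J. Lekner, J. Acoust. Soc. Am. \textbf{86}, 2359 (1989).
\bibitem{Giniyatullin} A. R. Giniyatullin, A. A. Kurkin, S. V. Semin and Y. A. Stepanyants, Math. Model. Nat. Phenom. \textbf{9}(5), 73 (2014).
\bibitem{Peregrine} D. H. Peregrine, J. Fluid Mech. \textbf{27}, 815 (1967).
\bibitem{Paulsen} M. O. Paulsen, \emph{The shallow-water limit of linear water waves over a discontinuous bottom}, arXiv:2609.10170 (2026).
\bibitem{Johnson} R. S. Johnson, Proc. Camb. Phil. Soc. \textbf{73}, 183 (1973).
\bibitem{Ducrozet} G. Ducrozet, A. V. Slunyaev and Y. A. Stepanyants, \emph{Transformation of envelope solitons on a bottom step}, arXiv:2104.11432 (2021).
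\bibitem{Thorin} O. Thorin, Scand. Actuar. J. \textbf{1977}, 31 (1977).
\bibitem{Bondesson} L. Bondesson, \emph{Generalized Gamma Convolutions and Related Classes of Distributions and Densities} (Springer, 1992).
\end{thebibliography}

\end{document}
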